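# Exactly which homology actions force a mapping class to be pseudo-Anosov

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on a symplectic matrix for every mapping class inducing it to be pseudo-Anosov. This classifies the purely pseudo-Anosov cosets of the Torelli group and of every level $m$ subgroup. We use it to find the sharp hypotheses for the Margalit–Spallone construction. We also show that the level $m$ subgroup in genus $g$ has a purely pseudo-Anosov coset if and only if $(g,m)\ne(2,2),(2,3),(3,2)$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with no marked point (the *closed case*) or one (the *marked case*). The marked case also covers surfaces with one boundary component, by collapsing the boundary.

Fix $m=0$ or $m\ge 2$. Put $R=\mathbb Z/m$ and $H=H_1(S;R)$, with intersection form $\langle\ ,\ \rangle$. The map $\mathrm{Mod}(S)\to \mathrm{Sp}(H)$ is onto. Its kernel is the Torelli group if $m=0$, and the level $m$ subgroup otherwise.

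Call $A\in\mathrm{Sp}(H)$ **forcing** if every mapping class inducing $A$ is pseudo-Anosov.

We write $\chi_A$ for the characteristic polynomial and $\Phi_d$ for the $d$-th cyclotomic polynomial. A polynomial is *symplectic* if it is monic, palindromic and of even degree. The map $\mathrm{Sym}(q)=x^{\deg q}q(x+x^{-1})$ is a multiplicative bijection from monic polynomials to symplectic ones.

### Previous results

Casson and Bleiler [CB] gave a condition on $\chi_A$ which implies that an integral matrix $A$ is forcing.

Margalit and Spallone [MS] refined this condition. To each monic $q\in\mathbb Z[x]$ of degree $g$ they attached an explicit mapping class, whose matrix $B_q$ has characteristic polynomial $\mathrm{Sym}(q)$. Their main theorem says that $B_q$ is forcing if $q$ is irreducible and $|\operatorname{tr}B_q|>2g$.

The strongest result I know is that of Koberda and Michalak [KM, Theorem 1.2]. In the closed case, they prove that *all* integral symplectic matrices with characteristic polynomial $\chi$ are forcing if and only if:

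- $\chi$ is not a product of two nonconstant symplectic polynomials;
- $\chi$ is not a polynomial in $x^k$ for any $k>1$; and
- $\chi$ is not $\Phi_n$ with $n$ having at most two distinct prime factors.

This is the limit of what the characteristic polynomial can certify. For any other $\chi$, it leaves open which individual matrices are forcing.

Reductions of the Casson–Bleiler criterion modulo primes underlie Rivin's genericity theorem [R]. The matrices of periodic maps of prime order were studied in [EE] and [G2].

### The classification

Regard $H$ as an $R[x]$-module with $x$ acting as $A$. "Summand" means direct summand as an $R$-module. We define four conditions on $A$.

**(S) Splitting.** There is an orthogonal decomposition $H=V_1\perp\dots\perp V_r$, with $r\ge2$, into nonzero free submodules that are permuted by $A$.

**(I) Isotropic summand.** For $d=1$ or for some prime power $d$, there is an invariant isotropic summand isomorphic to $R[x]/(\Phi_d)$ as an $R[x]$-module.

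**(P) Periodic model.** There are $n\ge2$, coprime integers $\alpha,\beta$, and $w\in H$ such that $A^n=I$, $H=R[A]w$, and in $R[x]/(x^n-1)$
$$\sum_{k=0}^{n-1}\langle w,A^kw\rangle x^k=\Theta_{\alpha,\beta}.$$
Here $\Theta_{\alpha,\beta}$ is the Laurent polynomial
$$\Theta_{\alpha,\beta}=\frac{(1-x^\alpha)(1-x^\beta)(1-x^{-\alpha-\beta})}{(1-x)(1-x^{-1})}.$$
In the marked case we also require $\gcd(\alpha,n)=1$.

The fourth condition uses a model. Choose coprime $a,b\ge2$ and $h,h'\ge0$ with $g=(a-1)(b-1)+ah+bh'$. Put
$$\Delta_{a,b}=\frac{(x^{ab}-1)(x-1)}{(x^a-1)(x^b-1)},\qquad L=R[x]/(\Delta_{a,b}).$$
For a residue class $v\in\mathbb Z/a\sqcup\mathbb Z/b$, let $L_v\subset L$ be the span of the $x^k$ with $k\in v$. Let $U_v$ be a copy of the standard symplectic module, of rank $2h$ if $v\in \mathbb Z/a$ and of rank $2h'$ if $v\in\mathbb Z/b$. Set
$$M=(L\oplus L^*)\perp\bigoplus_v U_v,$$
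where $L\oplus L^*$ has its standard symplectic form and the $U_v$ are mutually orthogonal. Let $\rho\in\mathrm{Sp}(M)$ act by $x$ on $L$, contragrediently on $L^*$, and by the identity maps $U_v\to U_{v+1}$.

**(G) Grid.** Under some symplectic identification of $H$ with such an $M$, we have $A=\rho\prod_vN_v$, where each $N_v$ is symplectic and $(N_v-I)M\subset L_v\oplus U_v$.

**Theorem A.** *Let $m=0$ or $m\ge2$, and let $A\in\mathrm{Sp}(H)$.*

1. *In the marked case, $A$ is forcing if and only if none of (S), (I), (P) holds.*
2. *In the closed case, $A$ is forcing if and only if none of (S), (I), (P), (G) holds.*

The last three conditions are very restrictive, so the answer is usually short.

**Corollary 1.** *Suppose that $A\in\mathrm{Sp}(2g,\mathbb Z)$ has infinite order and $\chi_A$ has no repeated cyclotomic factor. Then $A$ is forcing if and only if it preserves no nontrivial orthogonal decomposition of $\mathbb Z^{2g}$, where summands may be permuted.*

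For $m\ge2$, Theorem A is a finite test. For $m=0$ it is an algebraic characterization, and I do not claim a decision algorithm for all matrices. For the Margalit–Spallone matrices it gives the following explicit test.

**Theorem B.** *Let $q\in\mathbb Z[x]$ be monic of degree $g$, and let $\chi=\mathrm{Sym}(q)$. If $B_q$ is forcing, then:*

1. *$q$ is not a product of two nonconstant monic polynomials with resultant $\pm1$;*
2. *$\chi$ is not a polynomial in $x^k$ for any divisor $k>1$ of $g$;*
3. *$\Phi_d^2\nmid\chi$ whenever $d$ is $1$ or a prime power.*

*Conversely, (1)–(3) imply that $B_q$ is forcing whenever $\operatorname{tr}B_q\notin\{-1,0,1,2\}$. For those four traces the converse still holds, except possibly when $\chi\mid x^n-1$ for some $n\le4g+2$ or, in the closed case, when $\chi$ has the form $\Delta_{a,b}^2\,u(x^a)\,u'(x^b)$.*

Thus the bound $|\operatorname{tr}B_q|>2g$ of [MS] shrinks to four excluded values, and irreducibility is replaced by a necessary and sufficient condition.

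For example, take $q=(x-s)^g$ with $|s|\ge3$. Then $B_q$ is forcing, and it remains so modulo all but finitely many primes. Yet its characteristic polynomial $(x^2-sx+1)^g$ is also that of a map preserving each of $g$ handles. No criterion based on the characteristic polynomial can detect these cosets.

In genus two we also settle the exceptional cases. The corresponding result in [MS] assumes that $s^2-4t+8$ is not a square.

**Corollary 2.** *In the closed case with $g=2$, let $\mathrm{Sym}(q)=x^4+sx^3+tx^2+sx+1$. Then $B_q$ is forcing if and only if*
$$s\ne0,\qquad t+2\ne\pm2s,\qquad s^2-4t+8\ne1,\qquad (s,t)\notin\{(\pm1,1),(\pm2,3)\}.$$

**Theorem C.** *Let $g,m\ge2$. In both the closed and marked cases, the level $m$ subgroup has a coset consisting entirely of pseudo-Anosov classes if and only if $(g,m)\notin\{(2,2),(2,3),(3,2)\}$.*

### Standard facts

We use the Nielsen–Thurston classification, the realization of periodic classes by periodic maps, and Wiman's bound $4g+2$ on the order of such a map [FM]. A curve is *essential* if it does not bound a disc containing at most one marked point.

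A free $R$-module with a unimodular alternating form has a symplectic basis. Any basis of a free isotropic summand extends to a symplectic basis.

Being forcing is invariant under conjugation in $\mathrm{Sp}(H)$. So it suffices to realize a pair $(H,A)$ up to symplectic isomorphism.

## 2. Maps supported in a subsurface

For a summand $W\subset H$, put
$$\mathcal G(W)=\{N\in\mathrm{Sp}(H):(N-I)H\subset W\}.$$
This is a group. The identity $\langle (N^{-1}-I)y,z\rangle=\langle y,(N-I)z\rangle$ shows that it is the pointwise stabilizer of $W^\perp$.

**Lemma 3.** *Let $\Sigma\subset S$ be a compact connected subsurface, and let $W$ be the image of $H_1(\Sigma;R)$ in $H$. Then $W$ is a free summand, and the homeomorphisms supported in $\Sigma$ induce exactly $\mathcal G(W)$.*

*Proof.* Orient $\partial\Sigma$ as a boundary. Discard one boundary curve for each component of $S\setminus\Sigma$. The remaining curves have connected complement in $S$, and their classes $c_1,\dots,c_s$ span the module $K$ generated by all the boundary classes.

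Let $U$ be the homology of the handles of $\Sigma$. Then $W=K\oplus U$, and the $c_i$ are part of a symplectic basis of $U^\perp$. So $W$ is a free summand, and $W+W^\perp=K^\perp$.

If $F$ is supported in $\Sigma$ and $z$ is a cycle, then $Fz-z$ is represented by a cycle in $\Sigma$. Hence $F_*\in\mathcal G(W)$.

Conversely, let $N\in\mathcal G(W)$. We reduce $N$ to the identity using Dehn twists in $\Sigma$, chosen to avoid the marked point. Fix signs so that a twist acts by $T_c(y)=y+\langle y,c\rangle c$.

*Step 1.* The map $N$ fixes $K$ pointwise and preserves $W$. So it induces an element of $\mathrm{Sp}(W/K)=\mathrm{Sp}(U)$. After composing with twists in the handles, we may assume this element is trivial. Then $Nu=u+\phi(u)$ for $u\in U$, with $\phi\in\mathrm{Hom}(U,K)$.

*Step 2.* Let $u$ belong to a geometric symplectic basis of $U$. A band sum represents $u+c_i$ by a simple closed curve in $\Sigma$. The bounding triple map $T_{u+c_i}T_u^{-1}T_{c_i}^{-1}$, as in [MS], acts by
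$$y\mapsto y+\langle y,u\rangle c_i+\langle y,c_i\rangle u.$$
The homomorphisms $\langle\cdot,u\rangle c_i$ generate $\mathrm{Hom}(U,K)$. So we may assume $\phi=0$.

*Step 3.* Now $N$ fixes $W+W^\perp=K^\perp$ pointwise. Hence
$$Ny=y+\sum_{i,j}b_{ij}\langle y,c_i\rangle c_j,$$
and $(b_{ij})$ is symmetric because $N$ is symplectic. Thus $N$ is a product of powers of the commuting transvections $T_{c_i}$ and $T_{c_i+c_j}$ with $i\neq j$. Each $c_i+c_j$ is represented by a band sum in $\Sigma$. ∎

## 3. Reducible classes

**Proposition 4.** *The matrix $A$ is induced by a reducible class if and only if it satisfies (S), (I), or, in the closed case, (G).*

### 3.1. Cyclic systems of curves

Suppose that a homeomorphism $F$ permutes disjoint oriented curves $\gamma_k$, $k\in\mathbb Z/n$, by $F\gamma_k=\gamma_{k+1}$. The curves cut $S$ into *pieces*. Their integral classes span an isotropic summand $\Lambda$ of $H_1(S;\mathbb Z)$. The relations among these classes are generated by the boundaries of the pieces.

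Assume that the pieces to the left and right of $\gamma_0$ lie in different $F$-orbits, of lengths $a$ and $b$. Both lengths divide $n$. The dual graph has vertex set $\mathbb Z/a\sqcup\mathbb Z/b$, and edge $k$ joins $k\bmod a$ to $k\bmod b$. Since the graph is connected, $\gcd(a,b)=1$, and so $ab\mid n$.

There is an equivariant exact sequence
$$0\to\mathbb Z\to\mathbb Z^a\oplus\mathbb Z^b\to\mathbb Z^n\to\Lambda\to0.$$
The module $\Lambda$ is torsion-free and is generated by $[\gamma_0]$ over $\mathbb Z[x]$. It is therefore the quotient of $\mathbb Z[x]$ by its characteristic polynomial:
$$\Lambda\cong\mathbb Z[x]/(D),\qquad D=\frac{(x^n-1)(x-1)}{(x^a-1)(x^b-1)}.\tag{3.1}$$

If $n=ab$ and $a,b\ge2$, we call the curves a *grid system* of type $(a,b,h,h')$, where $h$ and $h'$ are the genera of the two kinds of pieces. Its dual graph is the complete bipartite graph $K_{a,b}$, so $g=(a-1)(b-1)+ah+bh'$. By the classification of surfaces, the type determines the labelled system up to orientation-preserving homeomorphism.

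**Lemma 5.** *In the closed case, $A$ satisfies (G) if and only if it is induced by a homeomorphism $F$ with $F\gamma_k=\gamma_{k+1}$ for some grid system.*

*Proof.* We construct a system of each type, together with a homeomorphism $F_0$ inducing $\rho$. Embed $K_{a,b}$ in $S^3\subset\mathbb C^2$ using the arcs
$$\big(e^{2\pi ik/a}\cos\theta,\ e^{2\pi ik/b}\sin\theta\big),\qquad 0\le\theta\le\pi/2,\quad k\in\mathbb Z/ab.$$
The rotation $(z_1,z_2)\mapsto(e^{2\pi i/a}z_1,e^{2\pi i/b}z_2)$ takes arc $k$ to arc $k+1$. Let $X$ be an invariant regular neighbourhood of the graph. The meridians of the arcs form a grid system on $\partial X$ with planar pieces.

By Mayer–Vietoris, $H_1(\partial X)$ is the direct sum of the kernels of its maps to $H_1(X)$ and to $H_1(S^3\setminus\operatorname{int}X)$. Both kernels are isotropic and invariant under the rotation. The first is spanned by the meridians, so it is $\mathbb Z[x]/(\Delta_{a,b})$ by (3.1). The intersection form identifies the second with its dual.

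Choose a parametrized disc in the interior of each piece. After an isotopy supported inside the pieces, the rotation carries the disc in piece $v$ to the disc in piece $v+1$, respecting parametrizations. Replace the discs by copies of one-holed surfaces of genus $h$ or $h'$, and extend the map by the identity between copies.

This gives a grid system with pieces $\Sigma_v$, a homeomorphism $F_0$, and an identification $H=M$. Under this identification, $F_{0*}=\rho$ and the image of $H_1(\Sigma_v;R)$ is $L_v\oplus U_v$.

If $F\gamma_k=\gamma_{k+1}$ for all $k$, then $F_0^{-1}F$ preserves each oriented curve and each piece. So, up to isotopy, such maps $F$ are exactly the products $F_0\prod_vF_v$ with $F_v$ supported in $\Sigma_v$. Now apply Lemma 3. ∎

### 3.2. Necessity in Proposition 4

All the conditions survive reduction modulo $m$, so we may take $R=\mathbb Z$. A reducible class has a representative $F$ that transitively permutes a family of disjoint essential curves.

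If some power of $F$ takes one of these curves to itself with reversed orientation, replace the family by the boundary curves of its annular neighbourhoods. Orient these as boundaries of the annuli, and isotope $F$ to preserve them. In either case we obtain disjoint oriented essential curves $\gamma_k$, $k\in\mathbb Z/n$, with $F\gamma_k=\gamma_{k+1}$. Parallel curves are allowed.

Suppose first that the two sides of $\gamma_0$ lie in the same orbit of pieces. Then every vertex of the directed dual graph has an outgoing edge, so the graph has a directed cycle. This gives a loop in $S$ that crosses $\bigcup\gamma_k$ at least once, always with the same sign. Hence $\sum_k[\gamma_k]$ is a nonzero fixed vector. The primitive vector on its line gives (I) with $d=1$.

Otherwise (3.1) applies, and there are three cases.

*Case 1: $n>ab$.* Some prime power $d$ divides $n$ but not $ab$. Then $\Phi_d\mid D$. The submodule of $\Lambda$ generated by $D/\Phi_d$ is isomorphic to $\mathbb Z[x]/(\Phi_d)$. The quotient of $\Lambda$ by it is $\mathbb Z[x]/(D/\Phi_d)$, which is torsion-free. So this submodule is an isotropic summand of $H$, and (I) holds.

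*Case 2: $n=ab$ and $\min(a,b)=1$.* The dual graph is a tree. So $H$ is the orthogonal sum of the images of the homology of the pieces. The tree has at least two leaves, and each leaf has positive genus because the curves are essential. Thus (S) holds.

*Case 3: $n=ab$ and $a,b\ge2$.* No piece is invariant, so there is no marked point. Lemma 5 gives (G).

### 3.3. Sufficiency in Proposition 4

For (G), use Lemma 5. The curves of a grid system are nonseparating, hence essential.

For (S), take an $r$-holed sphere, containing the marked point if there is one. To its $i$-th boundary curve glue a one-holed surface of genus $\frac12\operatorname{rank}V_i$, and identify the homology of that surface with $V_i$. Some homeomorphism $F_0$ fixes the marked point and permutes these surfaces as $A$ permutes the $V_i$. Then $F_{0*}^{-1}A\in\prod_i\mathrm{Sp}(V_i)$, and this element is induced by maps supported in the one-holed surfaces. The resulting lift of $A$ permutes the $r$ boundary curves, which are essential.

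For (I), let $K$ be the given summand, of rank $\varphi(d)\le g$. If $d=1$, let $\Sigma$ be the complement of a nonseparating annulus with core $\gamma_0$, and let $F_0$ be the identity.

If $d$ is a power of the prime $p$, take a surface $\Sigma$ of genus $g-\varphi(d)$ with boundary curves $\gamma_k$, $k\in\mathbb Z/d$. For each residue class modulo $d/p$, glue a $p$-holed sphere to the $p$ curves in that class. The result has genus $g-\varphi(d)+(p-1)d/p=g$. It has a homeomorphism $F_0$ that satisfies $F_0\gamma_k=\gamma_{k+1}$ and fixes a point of $\Sigma$, which serves as the marked point.

In both cases the $\gamma_k$ span an isotropic summand $K_0\cong R[x]/(\Phi_d)$. For prime powers this is because $\Phi_d=\sum_{j=0}^{p-1}x^{jd/p}$. The image of $H_1(\Sigma;R)$ lies in $K_0^\perp$, and equals it by comparing ranks.

Extend an $R[x]$-isomorphism $K\to K_0$ to a symplectic identification. Then $F_{0*}^{-1}A$ fixes $K_0$ pointwise, so it lies in $\mathcal G(K_0^\perp)$. By Lemma 3 it is induced by a map supported in $\Sigma$. Hence $A$ has a lift permuting the nonseparating curves $\gamma_k$. This proves Proposition 4. ∎

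## 4. Periodic classes and the proof of Theorem A

Let $n\ge2$, and let $\alpha,\beta$ be coprime. Let $C=C(n;\alpha,\beta)$ be the cyclic $n$-fold branched cover of the sphere with local monodromies $\alpha,\beta,-\alpha-\beta$ at three points. Let $\tau$ be the deck transformation corresponding to $1\in\mathbb Z/n$.

**Lemma 6.** *There is a class $w$ with $H_1(C;\mathbb Z)=\mathbb Z[\tau_*]w$ and*
$$\sum_{k=0}^{n-1}\langle w,\tau_*^kw\rangle x^k\equiv\pm\Theta_{\alpha,\beta}\pmod{x^n-1}.$$

The sign depends only on orientation conventions. It is immaterial, because $\Theta_{-\alpha,-\beta}=-\Theta_{\alpha,\beta}$. The cycle $\kappa$ in the proof is the classical Pochhammer contour.

*Proof.* The thrice-punctured sphere retracts onto a planar graph $\Gamma$ with two vertices $P,Q$ and three edges $e_1,e_2,e_3$ from $P$ to $Q$. Let $\tilde\Gamma$ be the infinite cyclic cover with monodromies $\alpha,\beta,-\alpha-\beta$. Its chain complex over $\mathbb Z[x^{\pm1}]$ is given by
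$$\partial e_i=y_iQ-P,\qquad (y_1,y_2,y_3)=(1,x^\alpha,x^{\alpha+\beta}).$$
A chain $\sum z_ie_i$ is a cycle exactly when $\sum z_i=\sum y_iz_i=0$. Over $\mathbb Q(x)$, the solutions are the multiples of
$$\kappa=(y_2-y_3,\ y_3-y_1,\ y_1-y_2).$$
The entries have greatest common divisor $1-x$. So $\tilde w=\kappa/(1-x)$ generates $H_1(\tilde\Gamma)$. Let $w$ be its image in $H_1(C)$.

Choose a free basis $u,u'$ of $\pi_1(\Gamma)$ with monodromies $1,0\in\mathbb Z$. Then $H_1(C)$ is generated by the lifts of $u'$ and the lift of $u^n$. The former come from $\tilde\Gamma$. The latter class is $\tau$-invariant, so it vanishes, because $C/\langle\tau\rangle$ is a sphere and $H_1(C)$ is torsion-free. Thus $w$ generates.

On a trivalent ribbon graph, the intersection number of cycles $z,z'$ is the sum over the vertices of $\frac12(z_1z_2'-z_2z_1')$, where the outgoing coefficients are listed in cyclic order. Indeed, two paths contribute $\pm\frac12$ where they merge and $\pm\frac12$ where they part.

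At $Q$ the cyclic order is opposite to that at $P$, and the outgoing coefficients are $-y_iz_i$. With a bar denoting $x\mapsto x^{-1}$, we obtain
$$\sum_{k\in\mathbb Z}\langle\kappa,x^k\kappa\rangle x^k=\tfrac12(E-\bar E),\qquad E=(1-y_1/y_2)(y_2-y_3)(y_3^{-1}-y_1^{-1}).$$
Simplifying gives $E=(1-x^\alpha)(1-x^\beta)(1-x^{-\alpha-\beta})=-\bar E$. Now divide by $(1-x)(1-x^{-1})$. Passing to the $n$-fold cover reduces the identity modulo $x^n-1$. ∎

**Proof of Theorem A.** By Proposition 4 and the Nielsen–Thurston classification, two things remain. We must show that an irreducible periodic class satisfies (P), and that a matrix satisfying (P) has a periodic lift.

Represent an irreducible periodic class by a map of order $n\ge2$. Its quotient is a sphere with three branch points [G1], and the image of the marked point, if any, is one of them. Indeed, otherwise the quotient contains a simple closed curve that bounds no disc with at most one branch point. The preimage of that curve would be an invariant family of essential curves.

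The monodromies at two of the branch points generate $\mathbb Z/n$, so they lift to coprime integers $\alpha,\beta$. A marked point is fixed, so its monodromy is a unit, and we label it $\alpha$. Lemma 6 gives (P).

Conversely, assume (P). Take $C=C(n;\alpha,\beta)$, negating $\alpha$ and $\beta$ if needed to match the sign. Both $H$ and $H_1(C;R)$ are quotients of $R[x]/(x^n-1)$, and their forms pull back to the same alternating form. Since their forms are nondegenerate, each is the quotient by the radical of that form.

So $(H,A)$ is symplectically isomorphic to $(H_1(C;R),\tau_*)$. In particular $C$ has genus $g$, and $A$ has a periodic lift. If $\gcd(\alpha,n)=1$, then $\tau$ has a fixed point, which we may mark. ∎

We next record how the four conditions constrain $\chi_A$. If $p$ is symplectic or cyclotomic, the adjoint of $p(A)$ is $p(A^{-1})=\pm A^{-\deg p}p(A)$. Therefore
$$\ker p(A)\perp\operatorname{im}p(A).\tag{4.1}$$

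**Lemma 7.**

- (a) *If (S) holds, then either $H$ is the orthogonal sum of two nonzero invariant free submodules, or $A$ permutes the $r$ summands transitively. In the latter case $r\mid g$, $\chi_A\in R[x^r]$ and $\operatorname{tr}A=0$.*
- (b) *If (I) holds, then $\Phi_d^2\mid\chi_A$.*
- (c) *If (G) holds, then $\chi_A=\Delta_{a,b}^2\,u(x^a)\,u'(x^b)$ for some polynomials $u,u'$, and $\operatorname{tr}A=2$.*
- (d) *If (P) holds, then $n\le4g+2$ and $\operatorname{tr}A\in\{-1,0,1,2\}$.*
- (e) *Let $R$ be $\mathbb Z$ or a field. If $\chi_A=\chi_1\chi_2$ with nonconstant symplectic factors generating the unit ideal, then (S) holds.*

*Proof.* For (a), group the summands into orbits. If there is only one orbit, the matrix is block cyclic.

For (b) and (c), let $K$ be the invariant isotropic summand, which is $L$ in case (c). Use the filtration $K\subset K^\perp\subset H$, whose top quotient is dual to $K$. In (c), $A$ permutes the summands $U_v$ of the middle quotient in cycles of lengths $a$ and $b$. Also $x$ has trace $1$ on $L$, by the exact sequence in §3.1.

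For (d), apply Wiman's bound and the Lefschetz formula to $\tau$. It has at most three fixed points, each of index one.

For (e), we have $H=\ker\chi_1(A)\oplus\operatorname{im}\chi_1(A)$, and (4.1) applies. ∎

Corollary 1 follows from Theorem A and parts (b) and (c).

**Remark.** Condition (G) cannot be dropped. Take $m=0$, distinct primes $a,b$, and $h=h'=0$. Let $A=\rho T_c$ with $c=1\in L$. Then $\chi_A=\Phi_{ab}^2$, and $A^{ab}=I+\sum_k\langle\cdot,x^k\rangle x^k$ is a nontrivial unipotent. So (I) and (P) fail. The trace is nonzero, and an invariant splitting would force $A$ to have finite order, so (S) fails too. Thus $A$ is forcing in the marked case but not in the closed case.

## 5. The Margalit–Spallone matrices

We recall the definition from [MS]. Give $\mathbb Z^{2g}$ the form with $\langle e_i,e_{2g+1-i}\rangle=(-1)^{i+1}$ and all other pairings of basis vectors zero. Write $\mathrm{Sym}(q)=\sum_i(-1)^it_ix^{2g-i}$. Let $Y_i$ send
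$$e_i\mapsto t_ie_i+e_{i+1},\qquad e_{i+1}\mapsto-e_i,$$
and fix the other basis vectors. Then
$$B_q=(Y_1Y_{2g-1})(Y_2Y_{2g-2})\cdots(Y_{g-1}Y_{g+1})Y_g$$
is symplectic and has characteristic polynomial $\mathrm{Sym}(q)$ [MS, §3.2]. Its trace is the sum of the roots of $q$.

Say that $A$ has *companion type* if there is a vector $w$ for which the numbers $s_j=\langle w,A^jw\rangle$ satisfy $s_j=0$ for $|j|<g$ and $s_g=\pm1$. The Gram matrix of $w,Aw,\dots,A^{2g-1}w$ then has zero diagonal blocks. Its off-diagonal blocks are triangular with diagonal entries $\pm1$. So these vectors form a basis, and $H\cong\mathbb Z[x]/(\chi_A)$.

The matrix $B_q$ has companion type with $w=e_1$. Indeed, $B_qe_j\in e_{j+1}+\operatorname{span}(e_1,\dots,e_j)$ for $j<g$, and $B_qe_g$ has $e_{2g}$-coefficient $1$.

**Proof of Theorem B.** We prove it for every $A$ of companion type with $\chi_A=\chi$.

*Invariant splittings.* Monic polynomials $q_1,q_2$ have resultant $\pm1$ exactly when they generate the unit ideal. This holds exactly when $\mathrm{Sym}(q_1)$ and $\mathrm{Sym}(q_2)$ generate the unit ideal, since $\mathbb Z[x^{\pm1}]$ is free over $\mathbb Z[x+x^{-1}]$. So if (1) fails, then (S) holds by Lemma 7(e).

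Conversely, let $H=V_1\perp V_2$ be a nontrivial invariant splitting. As $H$ is cyclic, $V_i\cong\mathbb Z[x]/(\chi_i)$ with $\chi_i$ symplectic. If a maximal ideal $\mathfrak m$ contained both $\chi_i$, then $H/\mathfrak mH$ would be two-dimensional, contradicting cyclicity. So (1) fails.

*Transitive splittings.* If one exists, then (2) fails by Lemma 7(a).

Conversely, suppose $\chi\in\mathbb Z[x^k]$ with $k>1$ and $k\mid g$. The sequence $(s_j)$ satisfies the linear recurrence given by $\chi$, which relates only indices congruent modulo $k$. Among the $2g$ consecutive terms $s_{1-g},\dots,s_g$, only $s_g$ is nonzero. So $s_j=0$ unless $k\mid j$. The $k$ modules $\operatorname{span}\{A^jw:j\equiv i \bmod k\}$ are therefore mutually orthogonal. They span $H$ and are permuted by $A$, so (S) holds.

*Isotropic summands.* If (I) holds, then (3) fails by Lemma 7(b).

Conversely, suppose $\Phi_d^2\mid\chi$. The summand $\ker\Phi_d(A)$ is generated by $(\chi/\Phi_d)(A)w$ and is isomorphic to $\mathbb Z[x]/(\Phi_d)$. It lies in $\operatorname{im}\Phi_d(A)$, so it is isotropic by (4.1).

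Thus (1)–(3) hold exactly when (S) and (I) both fail. Theorem A and Lemma 7(c),(d) finish the proof. ∎

**Example 1.** Let $p$ be an odd prime and $q=x^g+p(a_{g-1}x^{g-1}+\dots+a_0)$. The hypotheses of [MS] are $p\nmid a_0$ and $|pa_{g-1}|>2g$. They can be replaced by $a_0a_{g-1}\ne0$.

Indeed, the trace is then a nonzero multiple of $p$, which gives (2) and avoids the four excluded traces. Condition (1) holds because $q\equiv x^g \pmod p$. The roots of $\chi$ modulo $p$ have order $4$, so (3) could fail only for $d=4$. This is excluded by $q(0)\neq0$.

**Example 2.** Let $q=(x-s)^g$ with $|s|\ge3$. Theorem B shows that $B_q$ is forcing.

Now reduce modulo a large prime. The trace $gs$ still avoids $-1,0,1,2$, and $\chi$ is coprime to the finitely many $\Phi_d$ of degree at most $g$. The module is still cyclic, so an invariant orthogonal splitting would give a coprime factorization of $(x-s)^g$, which is impossible. By Lemma 7 and Theorem A, the reduction is forcing.

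**Proof of Corollary 2.** Here $q=x^2+sx+t-2$. Condition (1) says $s^2-4t+8\ne1$. Condition (2) says $s\ne0$. Condition (3) says $t+2\ne\pm2s$ and $\chi\ne\Phi_3^2,\Phi_4^2$, the last two being the pairs $(s,t)=(2,3),(0,2)$.

The exceptional polynomials of Theorem B that satisfy (1)–(3) are $\Phi_5$, $\Phi_{10}$ and $\Phi_6^2$. They correspond to $(s,t)=(1,1),(-1,1),(-2,3)$. We show that no matrix $A$ of companion type with one of these polynomials is forcing.

For $\Phi_5$ we have $\sum_{k=0}^4\langle w,A^{2k}w\rangle x^k=\pm(x-x^{-1})$, and $\Theta_{1,1}=x^{-1}-x$. So $A^2$ satisfies (P), and $A=(A^2)^3$ has a periodic lift.

The hyperelliptic involution is central in genus two and induces $-I$. Hence $A$ is forcing if and only if $-A$ is. The matrix $-A$ has companion type and polynomial $\chi(-x)$. This reduces $\Phi_{10}$ to $\Phi_5$, and $\Phi_6^2$ to $\Phi_3^2$. ∎

## 6. Proof of Theorem C

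Suppose that $A$ acts irreducibly modulo some prime dividing $m$. Then it has no proper nonzero invariant free summand. So it is forcing unless it satisfies (P) or has a transitive splitting.

**Prime levels.** Let $m=\ell$ be prime, with $(g,\ell)$ not one of the three exceptions. Choose $\lambda\in\mathbb F_{\ell^{2g}}^\times$ of order $\ell^g+1$. It lies in no proper subfield and is conjugate to $\lambda^{-1}$. So its minimal polynomial is symplectic of degree $2g$. Reducing a suitable $B_q$ gives $A\in\mathrm{Sp}(2g,\mathbb F_\ell)$ that acts irreducibly and has order $\ell^g+1$.

Suppose $A$ permutes $r\ge2$ orthogonal summands transitively, and put $y=\ell^{g/r}$. Then $A^r$ acts irreducibly and symplectically on each summand. An eigenvalue $\mu$ of $A^r$ therefore generates $\mathbb F_{y^2}$ and is conjugate to $\mu^{-1}\ne\mu$. This forces $\mu^y=\mu^{-1}$, so $y^r+1\le r(y+1)$. The only solutions are $y=2$ and $r\in\{2,3\}$, which give excluded pairs.

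If (P) holds, then $\ell^g+1$ divides some $n\le4g+2$. Apart from the excluded pairs, this leaves only $(g,\ell)=(4,2)$ and $n=17$. But $C(17;\alpha,\beta)$ has genus $0$ or $8$. Hence $A$ is forcing.

**Composite levels.** A lift of a forcing matrix to a multiple of its level is forcing. So it suffices to treat the following cases. In each, take the reduction of the matrix $B_q$ with the stated polynomial.

| $(g,m)$ | $\chi$ | irreducible reduction |
|---|---|---|
| $(2,4)$, $(2,6)$ | $x^4+x^3+3x^2+x+1$ | $\Phi_5$ modulo $2$ |
| $(2,9)$ | $x^4+x^3+4x^2+x+1$ | $\Phi_5$ modulo $3$ |
| $(3,4)$ | $x^6+2x^5+x^3+2x+1$ | $\Phi_9$ modulo $2$ |

The traces are nonzero modulo $m$, so there is no transitive splitting. A periodic lift would have an irreducible integral characteristic polynomial, which would be some $\Phi_n$. Here $n\in\{5,8,10,12\}$ in genus two and $n\in\{7,9,14,18\}$ in genus three. None of these is congruent to the stated $\chi$ modulo $m$. So these matrices are forcing.

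**The three exceptions.** Suppose that $A\in\mathrm{Sp}(2g,\mathbb F_\ell)$ is forcing, with $\chi_A=\mathrm{Sym}(q)$. By Lemma 7(e), $q$ is a power of an irreducible polynomial. Since (I) fails for $d=1,2$, we have $q(\pm2)\ne0$. Listing these $q$ gives:

| $(g,\ell)$ | possible $\chi_A$ |
|---|---|
| $(2,2)$ | $\Phi_3^2,\ \Phi_5$ |
| $(2,3)$ | $\Phi_4^2,\ \Phi_5,\ \Phi_8,\ \Phi_{10}$ |
| $(3,2)$ | $\Phi_3^3,\ \Phi_7,\ \Phi_9$ |

First let $\chi_A=\Phi_d^g$ with $d\in\{3,4\}$, so that $\Phi_d$ is an irreducible quadratic over $\mathbb F_\ell$.

- If $\Phi_d(A)\ne0$, choose a nonzero $c$ in $\ker\Phi_d(A)\cap\operatorname{im}\Phi_d(A)$. This subspace is invariant, and is isotropic by (4.1).
- If $\Phi_d(A)=0$, choose $c\ne0$ with $\langle c,Ac\rangle=0$. Such a $c$ exists by the Chevalley–Warning theorem.

In both cases the span of $c$ and $Ac$ gives (I), a contradiction.

In the other cases $\chi_A$ is squarefree and $q$ is irreducible. So $H$ is free of rank one over $E=\mathbb F_\ell[x]/(\chi_A)$. This is a quadratic étale algebra over the field $E_0$ generated by $x+x^{-1}$. Any two invariant symplectic forms on $E$ differ by a factor in $E_0^\times$, and the norm $E^\times\to E_0^\times$ is onto. Hence $\chi_A$ determines $A$ up to symplectic conjugacy.

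By Nielsen's formula [KM, Theorem 3.1], the deck transformation of $C(n;1,\beta)$ has characteristic polynomial
$$\frac{(x^n-1)(x-1)}{(x^{\gcd(n,\beta)}-1)(x^{\gcd(n,\beta+1)}-1)}.$$
For $(n,\beta)=(5,1),(7,1),(8,3),(9,2),(10,4)$ this equals $\Phi_n$. Each of these maps has a fixed point. So $A$ has a periodic lift in both the closed and marked cases, a contradiction. ∎
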